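# Short Proofs for the Complexity of Stateful Network Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stateful network contains middleboxes, such as firewalls and caches, that treat a packet according to the traffic they have already seen. Alpernas, Panda, Rabinovich, Sagiv, Shenker, Shoham and Velner classified the safety problem for such networks over unordered channels. It is in PTIME for increasing middleboxes, coNP-complete for progressing middleboxes, and EXPSPACE-complete in general.

We give a shorter proof of the whole classification. For progressing networks, we arrange the steps of a run in a forest and show that in a shortest violating run they all have different labels. This gives a witness whose length is linear, rather than cubic, in the number of state changes. The other two upper bounds follow from direct inductions, with no translation into Petri nets. One reduction gives both EXPSPACE-hardness and undecidability over ordered channels.

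## 1 Introduction

Many network devices remember past traffic. A firewall admits an outside host once an inside host has contacted it, a switch learns where hosts are located, and a load balancer keeps track of which server is next. Whether such *middleboxes* enforce a policy cannot be read off a forwarding table, since one packet may change what happens to another.

**The Verification Problem.** We work in the model of Alpernas et al. [1]. Finite-state middleboxes exchange packets over unbounded channels, and a middlebox *aborts* when it observes a policy violation. The *safety problem* asks whether all runs of a given network avoid an abort.

### 1.1 Complexity of Stateful Verification

Safety is undecidable when channels are first-in, first-out (FIFO). When pending packets may be received in any order, it is decidable, and its cost depends on how middleboxes use their memory. Roughly, a *progressing* middlebox never erases what it has stored. An *increasing* middlebox also forwards more as it stores more.

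**Main Theorem** (Alpernas et al. [1]). *Under the unordered semantics, the safety problem is*

1. *in PTIME for increasing networks, where it agrees with FIFO safety;*
2. *coNP-complete for progressing networks;*
3. *EXPSPACE-complete for arbitrary networks.*

*The upper bounds hold for middleboxes given as programs, which may have exponentially many states. The lower bounds hold even for explicit state machines, for isolation properties, and without forwarding loops.*

### 1.2 Main Results and Outline

The statements are those of [1], and our contribution is to simplify their proofs. Section 2 fixes the model, Section 3 proves the lower bounds, and Section 4 proves the upper bounds.

- **Progressing networks** (Section 4.2). This is the main simplification. The proof in [1] bounds the number of simultaneously active packets by a backward induction, gives these packets identifiers, and then shortens each interval between two state changes. We replace all three stages by one injectivity argument.
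- **Increasing networks** (Section 4.1). We keep the algorithm of [1]. One invariant shows both that its alarms are real and that the two semantics agree. No simulation of unordered runs by FIFO runs is constructed.
- **Arbitrary networks** (Section 4.3). In [1], programs are compiled into Petri nets, command by command, and Rackoff's theorem is then invoked. We carry out Rackoff's induction [11] on the network itself, which removes the compilation.
- **Lower bounds** (Section 3). One network with two middleboxes replaces the separate reductions from two-counter machines and from vector addition systems. Hardness for coNP follows from SAT.

No lemma of [1] is used. We rely on the NP-hardness of SAT, on Savitch's theorem in the form NEXPSPACE = EXPSPACE [13], and on two classical hardness results stated in Section 3.2.

## 2 A Model of Stateful Networks

A *network* is a finite undirected graph whose nodes are *hosts* and *middleboxes*. Each edge carries one unbounded channel in each direction. A *packet* consists of a source host, a destination host, and a tag from a finite set. Each host has a set of packets that it may send to a neighbour at any time.

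### 2.1 Middleboxes and Their Classes

A middlebox stores finitely many relations, with given initial contents. As in [1], arities are bounded by a constant, and the tags and other domains are listed in the input.

On receiving a packet, a middlebox atomically executes a loop-free program. The basic commands **insert** or **remove** a tuple, **output** packets on given ports, or **abort**. The output of an execution is the union of the sets produced by its output commands.

Commands are combined by sequencing and by *blocks* of guarded commands. A block executes one command whose guard is true, chosen nondeterministically, and does nothing if there is none. Guards are conjunctions and disjunctions of possibly negated equalities and membership tests. All arguments are constants, fields of the packet, or the input port.

We use the syntactic classes for which the upper bounds of [1, Section 6] are proved.

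- A network is *progressing* if no program uses **remove**.
- It is *increasing* if, in addition, no membership test is negated and the guards of each block are mutually exclusive. Such programs are deterministic.

A middlebox may also be given *explicitly*, by a transition table. A table becomes a program of polynomial size by keeping the current state in a unary relation.

### 2.2 Runs and Safety

A *message* is a pair consisting of a packet and a channel that enters a middlebox. Let $\Sigma$ be the set of messages, and let $\Sigma_0\subseteq\Sigma$ consist of those that hosts can send. A *fact* is a triple consisting of a middlebox, one of its relations, and a tuple in the domain of that relation. Throughout,

$$d=|\Sigma|,\qquad n=\text{the number of facts}.$$

Both numbers are polynomial in the size of the input.

A *state* of the network is the set of facts currently stored, or the abort state $\bot$. We write $Q$ for the set of states and $q_0$ for the initial state.

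A *step* $(q,a,o,q')$ is one execution of a middlebox program. It consumes the message $a$ in state $q\neq\bot$, sends the set of messages $o\subseteq\Sigma$, and ends in state $q'$. If the execution aborts, then $q'=\bot$. Every $q\ne\bot$ and $a\in\Sigma$ admit at least one step. Given its nondeterministic choices, a step is computable in polynomial time.

Hosts need no steps of their own. Packets delivered to them have no effect, and a host can postpone sending a packet until just before it is received. We therefore regard the messages in $\Sigma_0$ as always available.

A *run* is a finite sequence of steps, the first starting in $q_0$ and each later one starting where its predecessor ended. Each step must consume either a message in $\Sigma_0$ or a *pending* copy of a message, that is, a copy sent earlier and not yet consumed. This is the *unordered semantics*. In a *FIFO run*, the pending copy must also be at the head of its channel.

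A network is *safe* if no run reaches $\bot$, and *FIFO-safe* if no FIFO run does. Clearly a safe network is FIFO-safe.

**Isolation and Forwarding Loops.** An *isolation* property says that certain hosts never receive certain packets. It reduces to safety by placing stateless monitors in front of those hosts. To define loops, give each packet sent by a host a fresh identifier, and let the outputs of a step inherit the identifier of its input. A network has a *forwarding loop* if some middlebox can receive the same identifier twice.

## 3 Lower Bounds on the Complexity of Safety

Each network in this section has one host $h$, so we identify packets with their tags. Inputs not mentioned are dropped. Every middlebox has polynomially many reachable states, so the reductions work for both representations.

Only one middlebox in each network can abort. To obtain an instance of isolation, let it instead send a packet to a new, silent host, and require that this host receive nothing.

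### 3.1 Safety of Progressing Networks is coNP-hard

Let $\varphi=C_1\wedge\dots\wedge C_m$ be a CNF formula over $x_1,\dots,x_r$.

**Lemma 1.** *Safety of progressing networks without forwarding loops is coNP-hard.*

*Proof.* The tags are the literals, and $h$ may send any of them. The host is adjacent to middleboxes $v_1,\dots,v_r$, and each $v_i$ is adjacent to a checker $c$.

- The middlebox $v_i$ has an initially empty relation. When $h$ sends it a literal of $x_i$ whose negation is not stored, it stores the literal and forwards it to $c$.
- The checker has a relation that initially contains only $0$. On a literal $\lambda$, it chooses, if possible, an index $j$ such that $j-1$ is stored and $\lambda\in C_j$. It aborts if $j=m$ and stores $j$ otherwise.

The network is progressing and has no forwarding loop. The literals forwarded in a run are consistent, and an abort requires one from every clause. Conversely, given a satisfying assignment, sending a true literal of each of $C_1,\dots,C_m$ in turn causes an abort. Thus the network is safe exactly when $\varphi$ is unsatisfiable. ∎

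The next refinement from [1] is not needed for the Main Theorem. A *learning switch* records the port on which it first sees each source host. It sends a packet to the port recorded for its destination or, if there is none, to all ports except the input port. A middlebox is *stateless* if it never changes its relations.

**Lemma 2.** *Safety is coNP-hard for networks of learning switches and stateless middleboxes.*

*Proof.* Join $h$ to a stateless middlebox $c$. Join $c$ to each of $r$ switches $L_i$ by two links, numbered $0$ and $1$, each passing through a stateless repeater. All packets have source and destination $h$. Hence $L_i$ records the link $b_i$ on which its first packet arrives, and returns every later packet on that link.

To *start stage $j$*, the middlebox $c$ sends tag $j$ on all $2r$ links. It starts

- stage $1$ on a packet from $h$;
- stage $i+1$ when tag $i$ returns from $L_i$, for $1\le i\le r$;
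- stage $r+j+1$ when tag $r+j$ returns on link $b$ of some $L_i$ such that $x_i=b$ satisfies $C_j$.

Instead of starting stage $r+m+1$, it aborts.

All $b_i$ are fixed before stage $r+1$ first starts. An abort therefore implies that $(b_1,\dots,b_r)$ satisfies every clause. Conversely, the order of delivery in stage $1$ can realize any assignment, and a satisfying one lets every stage complete. ∎

### 3.2 Safety of Arbitrary Networks is EXPSPACE-hard

A *buffer machine* is a finite directed graph with distinguished vertices $v_0$ and $v_f$. Each edge is labelled $!t$ (put the letter $t$) or $?t$ (take the letter $t$). A path is *bag-valid* if, at every point along it, the letters taken so far form a sub-multiset of the letters put so far. It is *queue-valid* if they always form a prefix. We use two classical results.

- Deciding whether there is a bag-valid path from $v_0$ to $v_f$ is EXPSPACE-hard. This is Lipton's theorem on control-state reachability in vector addition systems with unit updates [10]; see [8] for an exposition.
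- Deciding whether there is a queue-valid path from $v_0$ to $v_f$ is undecidable, since a finite control with a queue can simulate a Turing machine [4].

**Lemma 3.** *Given a buffer machine, one can construct in polynomial time a network without forwarding loops with the following property. It has an aborting run (respectively, an aborting FIFO run) if and only if the machine has a bag-valid (respectively, queue-valid) path from $v_0$ to $v_f$.*

*Proof.* The network is a triangle consisting of $h$, a *controller* and a *relay*. The tags are the letters and an extra tag *tick*, which is the only one that $h$ sends. Each middlebox has a *dead* state, in which it drops everything forever.

- The controller holds a vertex, initially $v_0$. At $v_f$ it aborts on any input. Elsewhere, on a tick it follows some edge labelled $!t$ and sends $t$ to the relay. On a letter $t$ from the relay it follows some edge labelled $?t$. If there is no suitable edge, it dies.
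- The relay has room for one letter and is initially empty. On a letter from the controller, it stores the letter if it is empty and dies otherwise. On a tick, it sends its letter, if any, to the controller and becomes empty.

Only ticks cause output, so each identifier visits each middlebox at most once.

A valid path yields an aborting run in which the channel from the relay to the controller serves as the buffer. For $!t$, tick the controller, deliver $t$ to the relay, and tick the relay. For $?t$, deliver $t$ to the controller. At $v_f$, tick the controller.

Conversely, in an aborting run the controller never dies, and it follows a path from $v_0$ to $v_f$. At any moment consider four sequences of letters: those received by the controller, sent by the relay, received by the relay, and sent by the controller. Each is a sub-multiset of the next, and in a FIFO run each is a prefix of the next. The first sequence consists of the letters taken along the path and the last of the letters put. Hence the path is valid. ∎

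Since EXPSPACE is closed under complement, we obtain both hardness results.

**Theorem 1.** *For networks without forwarding loops, safety is EXPSPACE-hard and FIFO safety is undecidable.*

## 4 Upper Bounds on the Complexity of Safety

### 4.1 Safety of Increasing Networks is in PTIME

**Lemma 4.** *In an increasing network, let $(q,a,o,q')$ and $(s,a,w,s')$ be steps with $q\subseteq s$ and $s'\ne\bot$. Then $q'\neq\bot$, $q'\subseteq s'$ and $o\subseteq w$.*

*Proof.* Use induction on the structure of the program. Basic commands and sequencing are immediate. In a block, a guard that is true in the smaller state is true in the larger one, and by exclusivity both executions select it. If no guard is true in the smaller state, that execution does nothing, while the other can only add facts and outputs. ∎

The algorithm is the fixed-point computation of [1].

```
s := q0;  A := Σ0
repeat until a whole round changes neither s nor A:
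    for each a in A:
        compute the step (s, a, o, s')
        if s' = ⊥ then return "unsafe"
        s := s';  A := A ∪ o
return "safe"
```

**Theorem 2.** *For increasing networks, safety and FIFO safety coincide and are decidable in polynomial time.*

*Proof.* The sets $s$ and $A$ only grow, so there are at most $n+d+1$ rounds, each with at most $d$ program executions.

Suppose the answer is "safe". At termination, every $a\in A$ has a step $(s,a,o,s)$ with $o\subseteq A$. By Lemma 4 and induction on its length, every run stays in states contained in $s$ and sends only messages in $A$. The network is therefore safe, and hence FIFO-safe.

Conversely, suppose the network is FIFO-safe. We show that the algorithm never answers "unsafe", by maintaining the following invariant.

> For every $a\in A$, every FIFO run has a proper FIFO extension whose last step consumes $a$ in a state containing $s$.

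It holds initially, since host messages are always available and states only grow along a run.

Suppose the algorithm now computes $(s,a,o,s')$. Extend any given FIFO run so that it consumes $a$ in a state containing $s$. This step does not abort. By Lemma 4, $s'\ne\bot$, every message of $o$ is now pending, and the state of the run contains $s'$ from now on. To go on and consume $b\in o$, let its receiver process the channel up to and including $b$. To consume $b\in A$, apply the invariant again. Thus the invariant holds for $s'$ and $A\cup o$. ∎

### 4.2 Safety of Progressing Networks is in coNP

Call a step *critical* if it changes the state. In particular, an aborting step is critical. The next lemma holds for every network.

**Lemma 5.** *If some aborting run has at most $k$ critical steps, then some aborting run has at most $(2k-1)d$ steps.*

*Proof.* Among the aborting runs with at most $k$ critical steps, take a shortest one. If a step consumes a pending copy, its *parent* is the step that sent this copy. Steps that consume host messages have no parent. Since each step consumes one message, the steps form a forest. Let $D(x)$ consist of the step $x$ and its descendants, and let $K(x)$ be the set of critical steps in $D(x)$.

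Deleting non-critical steps does not affect the states in which the remaining steps occur, and it keeps the final abort. The result is thus an aborting run with the same critical steps, provided every remaining step still has its own copy to consume. We use this twice.

*(a) Every $K(x)$ is nonempty.* Otherwise delete $D(x)$. No remaining step loses its parent, so we obtain a shorter run.

*(b) A step $x$ is determined by $K(x)$ and the message it consumes.* Suppose that distinct steps $x$ and $y$ consume the same message and that $K(x)=K(y)$. By (a), the sets $D(x)$ and $D(y)$ intersect. So one of the two steps, say $x$, is a proper ancestor of the other. Delete $D(x)\setminus D(y)$, which contains $x$ and no critical step. The only remaining step that loses its parent is $y$. The copy formerly consumed by $x$ is now unused. As channels are unordered, it can wait until $y$ consumes it. Again we obtain a shorter run.

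Any two sets $K(x)$ are nested or disjoint, because the sets $D(x)$ are. Such a family of nonempty subsets of a set of size at most $k$ has at most $2k-1$ members. Indeed, after adding the singletons and the whole set, inclusion makes it a tree with at most $k$ leaves in which every inner node has at least two children. There are $d$ messages, so (b) gives the bound. ∎

**Theorem 3.** *Safety of progressing networks is coNP-complete.*

*Proof.* Every critical step other than the abort adds a fact, and no fact is ever removed. By Lemma 5 with $k=n+1$, an unsafe network has an aborting run of at most $(2n+1)d$ steps. Its messages and nondeterministic choices can be guessed and checked in polynomial time. Hardness is Lemma 1. ∎

The same proof covers explicit middleboxes whose state graphs have no cycles except self-loops: take $k$ to be the sum of their numbers of states.

*Remark.* Lemma 5 is optimal up to a factor of four. Take a single packet, and connect a host through a line of $r$ repeaters to a middlebox that aborts on its $k$-th input. Then $d=2r+1$, and an abort takes at least $k(r+1)>kd/2$ steps.

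### 4.3 Safety of Arbitrary Networks is in EXPSPACE

We follow Rackoff [11]. His induction needs only the number of states, so it does not matter how the steps are represented.

For $I\subseteq\Sigma$, an *$I$-configuration* consists of a state and a number of pending copies for each message in $I$. An *$I$-run* may start in any $I$-configuration. It obeys the usual rules for messages in $I$ and treats all other messages as always available. Ordinary runs are the $(\Sigma\setminus\Sigma_0)$-runs that start in $q_0$ with nothing pending. Put

$$\ell_0=|Q|\ge 2,\qquad \ell_i=\ell_{i-1}^{\,i+2}.$$

**Lemma 6.** *If an $I$-configuration has an aborting $I$-run, then it has one with at most $\ell_{|I|}$ steps.*

*Proof.* Use induction on $i=|I|$, and take a shortest aborting $I$-run. It repeats no $I$-configuration, which settles the case $i=0$.

Let $i>0$ and $\ell=\ell_{i-1}$. At most $|Q|\ell^i\le\ell^{i+1}$ configurations have fewer than $\ell$ copies of every message in $I$. So within $\ell^{i+1}$ steps the run either aborts or reaches a configuration with at least $\ell$ copies of some $a\in I$.

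In the second case, view the rest of the run as an $(I\setminus\{a\})$-run. By induction, replace it with an aborting one of at most $\ell$ steps. The replacement consumes at most $\ell$ copies of $a$, so it is also an $I$-run. The total length is at most $\ell^{i+1}+\ell\le\ell_i$. ∎

**Theorem 4.** *Safety of arbitrary networks is EXPSPACE-complete.*

*Proof.* An unsafe network has an aborting run of at most $\ell_d$ steps. Since $|Q|=2^n+1$,

$$\log_2\ell_d\le (d+2)^d(n+1).$$

Guess the run step by step, storing only the state, the number of steps taken, and the number of pending copies of each message. A step sends at most one copy of each message, so all these numbers are at most $\ell_d$. Exponential space therefore suffices. Savitch's theorem and complementation give membership in EXPSPACE. Hardness is Theorem 1. ∎

Theorems 2–4, together with the form of the reductions in Section 3, prove the Main Theorem.

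## 5 Conclusion and Related Work

Each step of a network consumes exactly one message. For this reason the dependencies in a run form a forest, and $\ell$ copies of a message last for $\ell$ steps. These two observations give the coNP and EXPSPACE bounds, and monotonicity gives the polynomial one.

### 5.1 Related Work

**Stateful Networks.** The model, the classification and the fixed-point algorithm are due to Alpernas et al. [1]. The invariant in Theorem 2 builds on their observation that, in an increasing network, a packet that arrives once can be made to arrive again. Our relay adapts their use of fresh host packets to remove forwarding loops, which they also noted would apply to machines with a queue. Later work [2] develops a sound abstract interpretation for these networks.

**Systems with Acyclic Control.** Reachability is NP-complete for Petri nets in which every transition has one input place [7]. Related NP bounds with an acyclic finite control were obtained by Lin for ground tree rewriting [9], and by Czerwiński, Hofman and Lasota for strongly normed weak multi-pushdown automata [6]. The latter proof, which concentrates on the relevant symbol occurrences of a run, is close in spirit to Section 4.2.

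**Shortening Derivations.** Cutting a tree between two equal labels is the classical pumping argument for context-free grammars [3]. Witnesses organized around the points where useful branches split appear in [5], and runs of Petri nets are shortened through token histories in [12]. We claim no novelty for these techniques. The simplification in Lemma 5 comes from labelling a step by its message and its critical descendants. Since packets can wait, the label need not record when, or in which state, the step occurs.

**Unordered Channels.** The proof of Lemma 6 is Rackoff's [11], specialized to networks. As in [1], the matching lower bound rests on Lipton's theorem [10]. The connection between unordered message passing and vector addition systems is well known; see, for example, [14].

### 5.2 Future Work

The complexity of FIFO safety for progressing networks is left open in [1]. Lemma 5 does not settle it, because a packet left waiting in a FIFO channel blocks the packets behind it.
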